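\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\one}{{\bf 1}}
\newcommand{\cl}{{\rm cl}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cT}{{\cal T}}

\begin{document}
\title{\large Classification of $n$-component Brunnian links\\
up to $C_k$-move for $k\leq 2n$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\vspace*{-12mm}
{\small
\begin{quote}
\begin{center}A{\sc bstract}\end{center}
We classify $n$-component Brunnian links up to $C_k$-move for every
$k\leq 2n$. The classification uses Milnor invariants of suitable string
links and, for $k=2n$, their Vassiliev invariants of order at most $n$.
The bound $2n$ is optimal. It follows that Milnor invariants and the
sublinks with fewer than $k/2$ components decide whether an arbitrary link
is $C_k$-equivalent to a trivial link.
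\end{quote}}

\bigskip
\noindent{\bf 1. Introduction}

\bigskip
All links and string links are oriented and ordered. A {\em tree} for a
link or string link $M$ is a simple tree clasper in the sense of Habiro
\cite{H}, that is, an embedded thickened unitrivalent tree whose leaves are
small disks meeting $M$ once each. Its {\em degree} is the number of leaves
minus one, and its {\em index} is the set of components that it meets. It
is {\em full} if it meets every component. Surgery along a tree of degree
$k$ is a {\em $C_k$-move}. The {\em $C_k$-equivalence} (resp.
{\em $C_k^a$-equivalence} \cite{Hb}) is generated by isotopies and
surgeries along trees (resp. full trees) of degree at least $k$. We say that
$M$ is {\em $C_k$-trivial} if it is $C_k$-equivalent to the trivial link $O$
or to the trivial string link $\one$.

A link or string link is {\em Brunnian} if it becomes trivial whenever a
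component is deleted. We call a string link {\em $k$-admissible} if it
becomes $C_k$-trivial whenever a component is deleted. Every Brunnian link
is the closure $\cl(\sigma)$ of a Brunnian string link $\sigma$ \cite{Hb}.
We write $\mu_\sigma(I)$ for the Milnor invariant of $\sigma$ associated
with a sequence $I$ of indices \cite{Mil2}, \cite{HL}. A {\em palindrome} is
a sequence $i_1\cdots i_mi_m\cdots i_1$ with $i_1,\dots,i_m$ distinct.

\medskip
{\bf Theorem 1.1.} {\em Let $n\geq2$ and $k\leq 2n$. Two $n$-component
Brunnian links are $C_k$-equivalent $($resp. $C_k^a$-equivalent$)$ if and
only if they are the closures of $k$-admissible $($resp. Brunnian$)$ string
links $\sigma$ and $\sigma'$ with the following properties.\\
{\rm (a)} $\mu_\sigma(I)=\mu_{\sigma'}(I)$ for all $I$ of length at most $k$.\\
{\rm (b)} If $k=2n-1$, then $\mu_\sigma(I)\equiv\mu_{\sigma'}(I)\pmod 2$ for
all palindromes $I$ of length $2n$.\\
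{\rm (c)} If $k=2n$ and $\sigma$ has a nonzero Milnor invariant of length
$n$, then $\sigma$ and $\sigma'$ have the same rational Vassiliev invariants
of order at most $n$.}

\medskip
The first nonvanishing Milnor invariants of a string link are those of its
closure. Hence we have

\medskip
{\bf Corollary 1.2.} {\em Let $2\leq n\leq k\leq 2n$ and $k\neq 2n-1$. Two
$n$-component Brunnian links whose Milnor invariants of length less than $k$
vanish are $C_k$-equivalent if and only if their Milnor invariants of length
$k$ agree.}

\medskip
{\bf Remarks.} (1) By Milnor's link-homotopy classification \cite{Mil}, the
case $k=n$ is the theorem of Miyazawa and Yasuhara \cite{MiY}; see also
\cite{HM}. Meilhan and Yasuhara \cite{MY1} treated $k=n+1$ for
link-homotopically trivial Brunnian links, and $k=4$ for $n=2,3$. They also
classified Brunnian string links up to $C_{n+1}$-move \cite{MY2}. For general
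$n$ we know of no earlier classification beyond these.

(2) The bound $2n$ cannot be raised. For each $n$ there is a slice
$n$-component Brunnian link that is not $C_{2n+1}$-trivial (Proposition 5.1).

(3) The invariants in (b) are a form of the higher-order Sato--Levine
invariants, which Conant, Schneiderman and Teichner use in the corresponding
problem up to concordance \cite{CST2}, \cite{CST3}.

\medskip
For $n\leq k\leq 2n-2$ the dependence on the choice of string links is given
by a linear action. Let $F$ be the free group on $x_1,\dots,x_n$, with lower
central series $F=F_1\supset F_2\supset\cdots$. Let $\varepsilon_i:F\to F$
kill $x_i$ and fix the other generators. For a string link $\sigma$ with
longitudes $\lambda_i\in F/F_k$, put
\[\ell(\sigma)=(\varepsilon_1(\lambda_1),\dots,\varepsilon_n(\lambda_n)).\]
If $\sigma$ is $k$-admissible, the entries lie in the abelian group
$F_{n-1}/F_k$. Let $\cA$ be the group of automorphisms of $F/F_{2n}$ of the
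form $\varphi(x_i)=g_ix_ig_i^{-1}$. The {\em conjugator} $g_i$ is determined
modulo $\langle x_i\rangle F_{2n-1}$, so $\cA$ acts on $n$-tuples $v$ with
$v_i\in\varepsilon_i(F/F_k)$ by
\[(\varphi\cdot v)_i=\varepsilon_i\bigl(g_i^{-1}\varphi(v_i)g_i\bigr).\]
Let $P\Sigma_n\subset\cA$ be the image of the McCool group, which consists
of the automorphisms of $F$ itself that send each $x_i$ to a conjugate.
Each presentation of $O$ as the closure of a string link gives a system of
meridians in $\pi_1(S^3-O)=F$, and hence an element of $\cA$ (see Section 4).
Let $\Gamma_k\subset\cA$ be generated by the elements that come from
$k$-admissible string links. This group depends only on $n$ and $k$.

\medskip
{\bf Theorem 1.3.} {\em Let $n\leq k\leq 2n-2$, and let $L$ and $L'$ be the
closures of any two $n$-component Brunnian string links $\sigma$ and
$\sigma'$.\\
{\rm (1)} $L$ and $L'$ are $C_k^a$-equivalent if and only if $\ell(\sigma)$
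and $\ell(\sigma')$ are in the same $P\Sigma_n$-orbit.\\
{\rm (2)} $L$ and $L'$ are $C_k$-equivalent if and only if $\ell(\sigma)$ and
$\ell(\sigma')$ are in the same $\Gamma_k$-orbit.\\
{\rm (3)} If $k\leq n+2$, or more generally if the Milnor invariants of $L$
of length at most $k-3$ vanish, then the conditions in {\rm (1)} and
{\rm (2)} are equivalent.}

\medskip
{\bf Remarks.} (1) Habegger and Meilhan \cite{HgM} describe $C_k$-classes
of arbitrary links as orbits of $C_k$-classes of string links. In
Theorem 1.3 the latter classes, which are not known in general, are replaced
by longitudes.

(2) One might hope to replace $\Gamma_k$ throughout by $\cA$ or by
$P\Sigma_n$. We show that the first fails at $k=n+2$ and the second at
$k=n+3$ (Propositions 5.3 and 5.4). We do not compute $\Gamma_k$ for
$k\geq n+3$, so outside the range of (3) part (2) is less explicit than
part (1). For $k=2n-1$ and $2n$ we have Theorem 1.1, but no description by
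orbits of longitudes.

\medskip
Theorem 1.1 also has a consequence for links that are not Brunnian.

\medskip
{\bf Theorem 1.4.} {\em Let $k\geq3$. A link $L$ with any number of
components is $C_k$-trivial if and only if the following conditions hold.\\
{\rm (1)} Every sublink of $L$ with fewer than $k/2$ components is
$C_k$-trivial.\\
{\rm (2)} The Milnor invariants of $L$ of length at most $k$ vanish.\\
{\rm (3)} If $k$ is odd, then $\overline{\mu}_L(I)$ is even for all
palindromes $I$ of length $k+1$.}

\medskip
{\bf Remark.} The cases $k=3$ and $k=4$ are contained in \cite{TY} and
\cite{MY1} respectively. By Proposition 5.1, the largest sublinks in (1)
cannot be omitted for any $k\geq5$.

\bigskip
\noindent{\bf 2. Clasper description of a link}

\bigskip
A {\em forest} is a disjoint union of trees. We write $M_E$ for the result
of surgery on $M$ along a clasper $E$, and $M-K_i$ for $M$ with its $i$th
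component deleted. We also use connected simple graph claspers. Their degree
is half the number of leaves and nodes.

The first lemma is standard. The assertions on indices are read off from the
proofs in \cite{H}; compare \cite[Lemmas 2.1 and 2.2]{MiY}.

\medskip
\noindent{\bf Lemma 2.1.} (cf. \cite[Propositions 3.4, 4.4--4.6, Theorem 3.17]{H})\\
{\em {\rm (1)} If a graph clasper $W$ has a leaf on $K_i$, then $M_W-K_i$ and
$M-K_i$ are related by an isotopy supported near $W$.\\
{\rm (2)} Surgery along a tree is undone by surgery along a tree of the same
degree and index. A sequence of surgeries along trees can be replaced by
surgery along one forest, with the same degrees and indices.\\
{\rm (3)} Let $T$ be a tree of degree $j$ and index $S$ in a forest. Passing
an edge of $T$ through $K_i$ is realized by surgery along a tree of degree
$j+1$ and index $S\cup\{i\}$.\\
{\rm (4)} Let $T'$ be another tree of the forest, of degree $j'$ and index
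$S'$. Sliding a leaf of $T$ past a leaf of $T'$, or passing an edge of $T$
through an edge of $T'$, is realized by surgery along trees of degree at
least $j+j'$ and index $S\cup S'$.} $\Box$

\medskip
The next lemma is proved by the method of \cite[Proposition 1.1]{MiY} and
\cite{Hb}.

\medskip
\noindent{\bf Lemma 2.2.} {\em Let $M$ be a $C_k$-trivial link or string
link such that $M-K_i$ is trivial for all $i$ in a set $S$. Then $M$ is
obtained from the trivial one by surgery along a forest whose trees have
degree at least $k$ and index containing $S$.}

\medskip
{\bf Proof.} For $S=\emptyset$ this is Lemma 2.1(2). Suppose that $M$ is
given by such a forest for $S-\{i\}$. Remove the trees that meet $K_i$. Then
change crossings so that $K_i$ passes over all edges of the remaining trees
in the standard projection. The result is $M-K_i$ with a trivial component
added on top, so it is trivial. By Lemma 2.1(2) and (3), each step is a
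surgery along a tree of degree at least $k$ with index containing $S$.
Now apply Lemma 2.1(2). $\Box$

\medskip
The $C_k$-classes of $n$-component string links form a finitely generated
nilpotent group $G$ under stacking \cite[Theorem 5.4]{H}. Deleting a
component is a homomorphism, so the $k$-admissible classes form a subgroup.

\medskip
\noindent{\bf Lemma 2.3.} {\em {\rm (1)} If $M-K_i$ is $C_k$-trivial for
every $i$, then $M$ is $C_k$-equivalent to a Brunnian link or string link.\\
{\rm (2)} $C_k$-equivalent Brunnian string links are $C_k^a$-equivalent.}

\medskip
{\bf Proof.} (1) Suppose that $M-K_j$ is already trivial for all $j<i$. By
Lemmas 2.2 and 2.1(2), $M-K_i$ is made trivial by surgery along a forest $E$
whose trees have degree at least $k$ and meet every $K_j$ with $j<i$. Perturb
$E$ off $K_i$. By Lemma 2.1(1), $M_E-K_j$ is trivial for all $j\leq i$.
Induction on $i$ proves (1).

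(2) Let $\sigma$ and $\sigma'$ be the string links. By (1), the inverse of
their class has a Brunnian representative $\tau$. By Lemma 2.2, $\sigma\tau$
and $\tau\sigma'$ are $C_k^a$-equivalent to $\one$. So $\sigma\tau\sigma'$ is
$C_k^a$-equivalent to both $\sigma'$ and $\sigma$. $\Box$

\medskip
A {\em d-base} for a link $L$ \cite{HL} is an embedding $D$ of the standard
disk with $n$ marked points that meets each component once, positively, at
the corresponding marked point. Cutting along $D$ gives a string link
$\sigma(L,D)$, and every string link with closure $L$ arises in this way.
A d-base can be shrunk to a thin neighbourhood of $n$ arcs, so a forest can
be assumed to miss it. Thus, if $\cl(\sigma)$ is $C_k$-equivalent (resp.
$C_k^a$-equivalent) to $L'$, then $L'$ is the closure of a string link that
is $C_k$-equivalent (resp. $C_k^a$-equivalent) to $\sigma$.

Let $G_j\subset G$ consist of the $C_j$-trivial classes. We use the following
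facts. For (S1)--(S3) see \cite[\S\S4, 5, 8.2]{H} and \cite[\S2.2]{MY3}, and
also \cite{CT}, \cite{Du}. For (S4) see \cite[Appendix E]{O}.

\medskip
\noindent(S1) $G_j/G_{j+1}$ is central in $G/G_{j+1}$. A graph clasper $W$ of
degree $j$ has a class $[W]=[\one_W]\in G_j/G_{j+1}$. If the trees of a
forest $E$ have degree at least $j$, then $[\one_E]$ is the sum of the
classes of those of degree $j$.

\noindent(S2) With the usual orientation conventions, $[W]$ depends only on
the underlying Jacobi diagram, and these classes satisfy the AS, IHX and STU
relations. By STU, exchanging two adjacent legs changes the class by
$\pm[W']$, where $W'$ is obtained by joining the two legs at a new node with
a single leg.

\noindent(S3) Let $T$ and $T'$ be disjoint trees of degrees $j$ and $j'$.
Modulo $G_{j+j'+1}$, passing an edge of $T$ through an edge of $T'$ does not
change $\one_{T\cup T'}$. Sliding a leaf of $T$ past a leaf of $T'$ changes
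it by $\pm[T'']$, where the tree $T''$ is obtained by joining the two legs.

\noindent(S4) The Kontsevich integral $Z(\one_W)$ is $1\pm W$ plus terms of
higher degree.

\medskip
Let $\cL=\bigoplus\cL_j$ be the free Lie ring on $X_1,\dots,X_n$, and let
$\cD_j$ be the kernel of the bracket $\cL_1\otimes\cL_j\to\cL_{j+1}$. Let
$\cT_j$ be the abelian group generated by vertex-oriented unitrivalent trees
with $j+1$ leaves labelled in $\{1,\dots,n\}$, modulo AS and IHX. We identify
rooted trees with formal brackets, and write $\langle J,J'\rangle$ for the
tree obtained by gluing the roots of $J$ and $J'$. For a leaf $v$ of $t$ with
label $i(v)$, write $t=\langle X_{i(v)},t_v\rangle$, and define
\[\eta:\cT_j\to\cD_j,\qquad \eta(t)=\sum_vX_{i(v)}\otimes t_v.\]

\noindent(M1) Milnor invariants of length at most $k$ and Vassiliev invariants
of order less than $k$ are invariants of $C_k$-equivalence \cite{H}. The first
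nonvanishing Milnor invariants are cyclically symmetric \cite{Mil2}. If the
invariants of $\sigma$ and $\sigma'$ vanish up to lengths $m$ and $m'$
respectively, then $\mu_{\sigma\sigma'}(I)=\mu_\sigma(I)+\mu_{\sigma'}(I)$ up
to length $m+m'$ \cite[Lemma 3.3]{MY1}.

\noindent(M2) If the invariants of $\sigma$ vanish up to length $j$, those of
length $j+1$ are the coefficients of
$\mu_j(\sigma)=\sum X_i\otimes\lambda_i\in\cD_j$. For $j\geq2$ every element
of $\cD_j$ occurs \cite{HL2}. Up to an overall sign, $\mu_j(\sigma)$ is
$\eta$ of the degree $j$ tree part of $Z(\sigma)$ \cite{HMa}. In particular,
the conventions can be chosen so that $\mu_j(\one_T)=\eta(t)$ for a tree $T$
of degree $j$ with underlying labelled tree $t$.

\noindent(M3) The map $\eta$ is injective for odd $j$. For even $j$ its kernel
is generated by the trees $\langle X_i,[J,J]\rangle$, where $J$ has $j/2$
leaves. Indeed, $\eta$ is a rational isomorphism, and the torsion of $\cT_j$
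is determined in \cite[Corollary 1.2]{CST1}.

\medskip
We regard $\cD_j$ as a group of noncommutative polynomials of degree $j+1$.

\medskip
\noindent{\bf Lemma 2.4.} {\em {\rm (1)} For a palindrome $I$ of length
$2m\geq4$, $\mu(I)$ modulo $2$ is an invariant of $C_{2m-1}$-equivalence of
string links.\\
{\rm (2)} Let $n\geq 2$, and consider the $(n-1)!$ palindromes of length $2n$
that begin with $1$. Their coefficients modulo $2$ take all possible values
on the elements of $\cD_{2n-1}$ that have degree two in each $X_i$.}

\medskip
{\bf Proof.} (1) By (M1), (M2) and (S1), it suffices to show that $I$ has an
even coefficient in $\eta(t)$ for each tree $t$ with $2m$ leaves. The terms
of $\eta(t)$ correspond to the choices of a cyclic order at each node and of
a starting leaf. The word is read around the resulting planar tree, and each
reversed node contributes a factor $-1$. Reverse all $2m-2$ nodes and start
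at the last leaf. This is a free involution on the terms that reverses the
word and keeps the sign. So the coefficient of $I$ is even.

(2) Let $J$ be a bracket that contains each $X_i$ once. By symmetry,
$d_J=\frac12\eta(\langle J,J\rangle)$ is integral. It is the sum of $n$
consecutive cyclic rotations of the polynomial $J^2$. Let $w\overline w$ be a
palindrome, where $\overline w$ is the reverse of $w$. As a cyclic word, it
can be cut into two halves without repeated letters only at the ends of $w$.
Hence its coefficient in $d_J$ is the product of the coefficients of $w$ and
$\overline w$ in $J$, and these two agree up to sign. Now take
$J=[\cdots[X_1,X_{i_2}],\dots,X_{i_n}]$. Its only word beginning with $X_1$ is
$X_1X_{i_2}\cdots X_{i_n}$, with coefficient $1$. So these elements $d_J$ give
a basis of $(\Z/2)^{(n-1)!}$. $\Box$

\bigskip
\noindent{\bf 3. Proofs of Theorems 1.1 and 1.4}

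\bigskip
In this section $n\geq 2$, and $G$ is the group of $C_{2n}$-classes of
$n$-component string links. Let $B\subset G$ be the subgroup of
$2n$-admissible classes, and put $B_j=B\cap G_j$. By Lemma 2.3, each
$\beta\in B$ has a Brunnian representative, unique up to
$C_{2n}^a$-equivalence. We write $\cl(\beta)$ for its closure. By Lemma 2.2,
an element of $B_j$ is represented by $\one_E$ for a forest $E$ of full trees
of degree at least $j$. So $B=B_{n-1}$, and $B_j/B_{j+1}$ is generated by the
full trees of degree $j$.

Let $T$ be a full tree for $\one$ of degree $j\leq 2n-1$ with exactly two
leaves on some chosen strand. Then $j\geq n$. Regard $T$ as a tree for
$O=\cl(\one)$. Slide the lower of these leaves downwards and around the
closing arc until it lies just above the other, and push the edge that it
drags back into the cylinder. We obtain a tree $T^*$ for $\one$ that is
isotopic to $T$ as a tree for $O$. Its diagram is that of $T$ with the two
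legs exchanged. This slide is used for $j=n$ in \cite{MY1}. We call
\[\nu=\one_{T^*}(\one_T)^{-1}\in B_j\]
a {\em sliding element} of degree $j$.

\medskip
\noindent{\bf Lemma 3.1.} {\em Let $\nu$ be a sliding element of degree $j$,
let $\beta\in B_r$, and put $m=\min(2n,j+r)$. Then $\cl(\nu^{\pm1}\beta)$ is
$C_m^a$-equivalent to $\cl(\beta)$. The Milnor invariants of $\nu$ of length
at most $2n$ vanish.}

\medskip
{\bf Proof.} Represent $(\one_T)^{-1}\beta$ by $\one_E$, where $E$ consists of
full trees of degree at least $\min(j,r)$. Then $\cl(\beta)=O_{T\cup E}$ and
$\cl(\nu\beta)=O_{T^*\cup E}$. A generic isotopy from $T$ to $T^*$ meets $E$
only in slides of leaves and crossings of edges. By Lemma 2.1(4), these are
realized by full trees of degree at least $j+\min(j,r)$, and this is at least
$m$ because $j\geq n$. For $\nu^{-1}$, apply the same argument to
$\nu^{-1}\beta\in B_{\min(j,r)}$. Taking $\beta=\one$, we see that $\cl(\nu)$
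is $C_{2n}$-trivial, which gives the last assertion. $\Box$

\medskip
For $j\leq 2n-1$, let $\Lambda_j\subset B_j/B_{j+1}$ be generated by the
differences $[T]-[T']$, where $T$ is a full tree and $T'$ is obtained from it
by exchanging two adjacent legs. A {\em wheel} is a Jacobi diagram that
consists of one cycle with legs attached directly to it.

\medskip
\noindent{\bf Lemma 3.2.} {\em For $j\leq 2n-1$, the group $\Lambda_j$ is
generated by the wheels with $j$ legs that meet every strand. It is also
generated by the sliding elements of degree $j$.}

\medskip
{\bf Proof.} By STU, a generator of $\Lambda_j$ is, up to sign, a connected
diagram with one cycle and $j$ legs, and it meets every strand. If a branch
with more than one leg is attached to the cycle, apply IHX at the attaching
edge. This gives two diagrams with the same legs and a longer cycle. Hence
$\Lambda_j$ is contained in the span of the wheels in the statement.

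Such a wheel has fewer than $2n$ legs, so some strand carries exactly one of
them. STU at this leg opens the cycle and expresses the wheel as
$\pm([T^*]-[T])$, where $T$ is a full tree with exactly two leaves on that
strand. So the wheel is, up to sign, the class of a sliding element. Finally,
the class of any sliding element lies in $\Lambda_j$. $\Box$

\medskip
Put $Q_j=(B_j/B_{j+1})/\Lambda_j$. Let $\cT_j^a$ be the direct summand of
$\cT_j$ spanned by the trees in which every label occurs. By (S2) and (M2)
there are homomorphisms
\[\cT_j^a\longrightarrow Q_j\stackrel{\mu_j}{\longrightarrow}\cD_j.\]
The first is onto, and the composite is $\eta$.

\medskip
\noindent{\bf Lemma 3.3.} {\em The map $\mu_j:Q_j\to\cD_j$ is injective for
$j\leq2n-1$, $j\neq 2n-2$. For $j=2n-2$ its kernel has at most $2^{(n-1)!}$
elements.}

\medskip
{\bf Proof.} The map $\eta$ preserves the multiplicity of each label. So, by
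(M3), the kernel is generated by the images of the trees
$\langle X_i,[J,J]\rangle$ in which every label occurs. In such a tree $J$ has
at least $n-1$ leaves. This proves the first assertion.

For $j=2n-2$, the bracket $J$ contains each $X_h$ with $h\neq i$ exactly once.
Modulo AS and IHX, such brackets form a free abelian group of rank $(n-2)!$.
By AS, $\langle X_i,[J,J]\rangle$ is additive in $J$ and has order at most
two. So the kernel is generated by $(n-2)!$ elements of order at most two for
each $i$.

Let $T$ be a tree with one leaf on each strand, and write its labelled tree as
$\langle X_i,t_i\rangle$ for each $i$. We have
$\one_T\one_T=\one_{T\cup T'}$, where $T'$ is a vertical translate of $T$.
Move $T'$ to the other side of $T$. This takes one slide of leaves on each
strand and some crossings between edges of $T$ and $T'$, and the result is
again $\one_T\one_T$. Hence (S3) gives
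\[\sum_{i=1}^n\langle X_i,[t_i,t_i]\rangle=0\quad\mbox{in }Q_{2n-2}.\]
(For Whitney towers this is the framing relation of \cite{CST2}.) Since $t_n$
can be any bracket containing $X_1,\dots,X_{n-1}$ once each, the generators
with $i=n$ are redundant. There remain $(n-1)(n-2)!$ generators. $\Box$

\medskip
{\bf Proposition 3.4.} {\em Let $k\leq2n$, and suppose that $\delta\in B_r$ and
$\one$ satisfy conditions {\rm (a)} and {\rm (b)} of Theorem $1.1$. Then
$\delta=\nu_1^{\pm1}\cdots\nu_s^{\pm1}\beta$, where $\beta\in B_k$ and the
$\nu_i$ are sliding elements of degree at least $r$.}

\medskip
{\bf Proof.} Suppose that $\delta\in B_j$ is zero in $Q_j$. By Lemma 3.2,
$\delta$ is a product of sliding elements of degree $j$ and their inverses,
followed by an element of $B_{j+1}$. By Lemma 3.1 and (M1), this element has
the same Milnor invariants as $\delta$ up to length $2n$. So it suffices to
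show, for each $j<k$, that an element of $B_j$ satisfying the hypothesis is
zero in $Q_j$. For $j\neq2n-2$ this follows from Lemma 3.3. In particular,
the proposition holds for $k\leq 2n-2$.

It remains to treat $j=2n-2$ and $k\geq2n-1$. Let $H\subset B$ be the subgroup
on which the Milnor invariants of length at most $2n-1$ vanish. The
palindromes of Lemma 2.4(2) define a homomorphism
$P:H\to(\Z/2)^{(n-1)!}$.

We claim that $P$ is onto. Let $d\in\cD_{2n-1}$ have degree two in each $X_i$.
By (M2), there is $\gamma\in G$ with $\mu_{2n-1}(\gamma)=d$. Let $p_i:G\to G$
replace the $i$th strand by a straight strand in front of the others. The
$p_i$ are commuting idempotent homomorphisms. For $i=1,\dots,n$ in turn,
replace $\gamma$ by $p_i(\gamma)^{-1}\gamma$. The Milnor invariants of
$p_i(\gamma)$ vanish up to length $2n$, so $\mu_{2n-1}(\gamma)$ does not
change. The final element is killed by every $p_i$, so it lies in $H$. The
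claim now follows from Lemma 2.4(2).

The map $P$ vanishes on sliding elements. So, by the case $k=2n-2$, its
restriction to $H\cap B_{2n-2}$ is still onto. It also vanishes on $B_{2n-1}$
by Lemma 2.4(1). Therefore it induces a surjection
\[\ker(\mu_{2n-2}:Q_{2n-2}\to\cD_{2n-2})\longrightarrow(\Z/2)^{(n-1)!}.\]
By Lemma 3.3 this is a bijection. An element $\delta\in B_{2n-2}$ that
satisfies the hypothesis lies in $H$ and has $P(\delta)=0$. So it is zero in
$Q_{2n-2}$. $\Box$

\medskip
{\bf Proof of Theorem 1.1.} Suppose that the links are $C_k$-equivalent (resp.
$C_k^a$-equivalent). Write the first as $\cl(\sigma)$ with $\sigma$ Brunnian.
The second is the closure of a string link $\sigma'$ that is $C_k$-equivalent
(resp. $C_k^a$-equivalent) to $\sigma$, and hence $k$-admissible (resp.
Brunnian). Conditions (a)--(c) follow from (M1) and Lemma 2.4(1).

For the converse, Lemma 2.3(1) and the same invariance allow us to assume that
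$\sigma$ and $\sigma'$ are Brunnian. We show that their closures are
$C_k^a$-equivalent. By (M1), Proposition 3.4 applies to
$\delta=\sigma'\sigma^{-1}\in B$. Thus
\[\sigma'=\nu_1^{\pm1}\cdots\nu_s^{\pm1}\beta\sigma,\qquad\beta\in B_k.\]
By Lemma 2.2, $\cl(\beta\sigma)$ is $C_k^a$-equivalent to $\cl(\sigma)$. It
remains to remove the $\nu_i$ one at a time by Lemma 3.1.

If $k\leq2n-1$, this is possible because the $\nu_i$ have degree at least $n$
and $B=B_{n-1}$. If $k=2n$ and the invariants of $\sigma$ of length $n$ vanish,
then $\sigma\in B_n$ by Lemma 3.3, since $\Lambda_{n-1}=0$. So Lemma 3.1 applies
with $r=n$.

In the remaining case, (c) implies that rational Vassiliev invariants of order
at most $n$ do not distinguish $\delta$ from $\one$. By Proposition 3.4,
$\delta$ lies in $B_n$ and its class lies in $\Lambda_n$. By Lemma 3.2 and AS,
$\Lambda_n$ is generated by wheels with one leg on each strand, one wheel for
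each pair $\{c,c^{-1}\}$ of $n$-cycles. For $N\geq n$, the $gl_N$ weight system
sends this wheel to
\[\pm N(c+(-1)^nc^{-1})+(\mbox{permutations with two cycles})\]
in the group algebra of the symmetric group. These elements are linearly
independent. So, by (S4), the class of $\delta$ is zero, and
$\delta\in B_{n+1}$. The $\nu_i$ can then be chosen of degree at least $n+1$,
and Lemma 3.1 applies with $r=n-1$. $\Box$

\medskip
{\bf Proof of Theorem 1.4.} Conditions (1)--(3) hold for a trivial link. Taken
together they are preserved by $C_k$-equivalence, by (M1) and Lemma 2.4(1). So
they are necessary.

For the converse we use induction on the number $n$ of components. If $n<k/2$,
then (1) applies to $L$ itself. Otherwise $n\geq2$ and $k\leq2n$. The proper
sublinks of $L$ are $C_k$-trivial by induction. By Lemma 2.3(1), we may assume
that $L=\cl(\sigma)$ with $\sigma$ Brunnian. By (2) and (3), $\sigma$ and
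$\one$ satisfy (a) and (b), while (c) is vacuous. So $L$ is $C_k$-trivial by
Theorem 1.1. $\Box$

\bigskip
\noindent{\bf 4. Proof of Theorem 1.3}

\bigskip
In this section $n\leq k\leq2n-2$. Let $\cA_r\subset\cA$ be the normal subgroup
that acts trivially on $F/F_{r+1}$. Its elements have conjugators in $F_r$, so
they fix tuples with entries in $F_m$ modulo $F_{m+r}$.

\medskip
\noindent{\bf Lemma 4.1.} {\em If $\sigma$ and $\sigma'$ are $k$-admissible and
$\ell(\sigma)=\ell(\sigma')$, then their Milnor invariants agree up to length
$k$.}

\medskip
{\bf Proof.} Otherwise take a shortest $I$ with
$\mu_\sigma(I)\neq\mu_{\sigma'}(I)$. The difference is a first nonvanishing
invariant of $\sigma'\sigma^{-1}$, so it is cyclically symmetric. By
admissibility every index occurs in $I$. Since $I$ has length less than $2n$,
some index $i$ occurs only once, and we may move it to the end. Then $\mu(I)$
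is a coefficient of the Magnus expansion of $\varepsilon_i(\lambda_i)$, a
contradiction. $\Box$

\medskip
Let $D_0$ be the standard d-base of $O$. Its meridians identify $\pi_1(S^3-O)$
with $F$. Any other d-base $D$ can be isotoped to agree with $D_0$ near the base
point and near the marked points. The standard arcs to the $i$th marked point
in $D$ and in $D_0$ then form a loop $g_i$. The $i$th meridian and longitude of
$D$ are those of $D_0$ conjugated by $g_i$. Define $\varphi_D\in\cA$ by
$\varphi_D(x_i)=g_ix_ig_i^{-1}$. By definition, $\Gamma_k$ is generated by the
$\varphi_D$ for which $\sigma(O,D)$ is $k$-admissible.

Every element of $\cA$ is of the form $\varphi_D$, since the arcs can be chosen
in any homotopy classes. Every element of $P\Sigma_n$ is induced by a motion of
$O$ \cite{Go}, so it equals $\varphi_D$ for some $D$ with $\sigma(O,D)=\one$.

Let $\sigma=\one_E$ be Brunnian, where $E$ is a forest of full trees, and let
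$L=O_E$. The links $L$ and $O$ agree outside a union $N(E)$ of balls, and each
meets these balls in trivial tangles. So a d-base of either link can be
isotoped off $N(E)$, and it is then a d-base of both.

\medskip
\noindent{\bf Lemma 4.2.} {\em For such a d-base $D$, the string links
$\sigma(L,D)$ and $\sigma(O,D)$ have the same proper sublinks, and
$\ell(\sigma)=\varphi_D\cdot\ell(\sigma(L,D))$.}

\medskip
{\bf Proof.} By Lemma 2.1(1), $L-K_i$ and $O-K_i$ are related by an isotopy
supported in $N(E)$. This proves the first assertion. It also identifies the
group of $L-K_i$ with $\varepsilon_i(F)$ in such a way that the loop $g_j$
represents $\varepsilon_i(g_j)$. In this group the meridians of $D$ are the
elements $\varepsilon_i\varphi_D(x_j)$, and its $i$th longitude is
$\varepsilon_i(g_i\,\ell(\sigma)_i\,g_i^{-1})$. Modulo $F_k$, that longitude is
also the word $\ell(\sigma(L,D))_i$ evaluated on these meridians. This is the
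stated formula. $\Box$

\medskip
{\bf Proof of Theorem 1.3.} Let $V$ be the set of values of $\ell$ on Brunnian
string links. By Lemma 2.3(1) it is also the set of values on $k$-admissible
string links, and by (M1) it is a group. By Lemma 4.1 and Theorem 1.1, each
$v\in V$ determines a Brunnian link $L(v)$ up to $C_k^a$-equivalence.

Suppose that $\sigma(O,D)$ is $k$-admissible (resp. Brunnian). By Lemma 4.2,
$\varphi_D^{-1}\cdot v$ lies in $V$, and $L(\varphi_D^{-1}\cdot v)$ is
$C_k$-equivalent (resp. $C_k^a$-equivalent) to $L(v)$. Since $\varphi_D^{-1}$
acts unipotently, it maps $V$ onto $V$. This proves the `if' parts of (1) and
(2).

Conversely, let $L$ and $L'$ be $C_k$-equivalent (resp. $C_k^a$-equivalent).
Then $L'$ has a d-base $D$ for which $\sigma(L',D)$ is $k$-admissible (resp.
Brunnian) and $\ell(\sigma(L',D))=\ell(\sigma)$. Apply Lemma 4.2 to $L'$. We
find that $\sigma(O,D)$ is $k$-admissible (resp. Brunnian) and that
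\[\ell(\sigma')=\varphi_D\cdot\ell(\sigma).\]
This completes (2). For (1) and (3) we must replace $\varphi_D$ by an element
of $P\Sigma_n$.

\medskip
{\bf Step 1}: {\em the case where $\sigma(O,D)$ is Brunnian.} For
$\varphi\in\cA$, let $p_i(\varphi)$ fix $x_i$ and send $x_j$ to
$\varepsilon_i\varphi(x_j)$ for $j\neq i$. The $p_i$ are commuting idempotent
endomorphisms of $\cA$ that preserve $P\Sigma_n$. Since $\sigma(O,D)-K_i$ is
trivial, its meridians freely generate the group of $O-K_i$. Hence
$p_i(\varphi_D)\in P\Sigma_n$ for all $i$.

Starting from $\varphi_D$, replace $\varphi$ by $p_i(\varphi)^{-1}\varphi$ for
$i=1,\dots,n$ in turn. We obtain $\varphi_D=\psi\varphi_0$ with
$\psi\in P\Sigma_n$ and $p_j(\varphi_0)=1$ for all $j$. Choose the $i$th
conjugator $g_i$ of $\varphi_0$ with exponent sum zero in $x_i$. Then
$\varepsilon_j(g_i)\in F_{2n-1}$ for all $j\neq i$. So each nonconstant monomial
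of degree less than $2n-1$ in the Magnus expansion of $g_i$ contains every $X_j$
with $j\neq i$. Thus $\varphi_0\in\cA_{n-1}$, and it acts trivially on $V$
because $k\leq2n-2$. This proves (1).

\medskip
{\bf Step 2}: {\em the case where $\sigma(O,D)$ is $k$-admissible.} Under the
hypothesis of (3), $\cA_3$ fixes $\ell(\sigma)$. If $n=2$, then $k=2$ and all of
$\cA$ acts trivially. So let $k\geq n\geq3$. It suffices to show that
$\varphi_D\in P\Sigma_n\cA_3$.

Fix $a\neq b$, delete all other components, and kill the other generators. We
use the coefficient $a_2$ of the Conway polynomial of the plat closure, as in
\cite[\S2.2]{MY2}. The remaining 2-component string link is $C_3$-trivial, so
its plat closure $K$ has $a_2(K)=0$.

Multiplying $g_a$ and $g_b$ on the right by powers of $x_a$ and $x_b$, we may
assume that $w=g_a^{-1}g_b\in F_2$. Put $x=x_a$ and $y=x_b^{-1}$, and write
$w\equiv[x,y]^e$ modulo $F_3$, where $[x,y]=xyx^{-1}y^{-1}$. The knot $K$ is a
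band sum of the trivial 2-component link along an arc in $D$. So it bounds a
ribbon disk with group $\langle x,y\mid x=wyw^{-1}\rangle$. The Alexander
polynomial of $K$ is $f(t)f(t^{-1})$, where $f$ is that of this group
\cite{Te}, \cite{FM}. Fox calculus gives
\[f(t)=1+(t-1)\frac{\partial w}{\partial x}\Big|_{x=y=t}
\equiv1-e(t-1)^2\pmod{(t-1)^3}.\]
Hence $a_2(K)=-2e$, and $e=0$. Thus the automorphism that $\varphi_D$ induces on
any two generators is inner modulo $\cA_3$.

Let $\chi_{ij}\in P\Sigma_n$ conjugate $x_i$ by $x_j$ and fix the other
generators. It also induces an inner automorphism on any two generators.
Multiply $\varphi_D$ on the left by a product of the $\chi_{ij}^{\pm1}$ to obtain
an element of $\cA_2$, with conjugators $g'_i\in F_2$. By the above, $[x_a,x_b]$
has the same exponent in $g'_a$ and in $g'_b$ modulo $F_3$, for all $a\neq b$.
So, modulo $\cA_3$, this element is a product of powers of automorphisms of two
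kinds. The first conjugates one generator $x_i$ by $[x_a,x_b]$ with $a,b\neq i$.
The second conjugates both $x_a$ and $x_b$ by $[x_a,x_b]$. Both kinds lie in
$P\Sigma_n$. This proves (3). $\Box$

\bigskip
\noindent{\bf 5. Sharpness of the bounds}

\bigskip
The proof of Lemma 3.2 breaks down for a wheel with two legs on every strand.
Such a wheel can in fact survive in the closure.

\medskip
{\bf Proposition 5.1.} {\em For each $n\geq2$ there is an $n$-component Brunnian
link that is concordant to $O$ but is not $C_{2n+1}$-trivial.}

\medskip
{\bf Proof.} Let $W$ be a graph clasper whose diagram is a wheel with $2n$ legs,
attached to the strands $1,1,2,2,\dots,n,n$ in this cyclic order. The link $O_W$
is Brunnian by Lemma 2.1(1). It is concordant to $O$ because $W$ has a cycle
\cite{CT}, \cite[\S5]{MY2}. By (S4), the lowest term of $Z(O_W)-Z(O)$ is $\pm W$,
in degree $2n$.

Apply the $sl_2$ weight system with the standard representation and its trace
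form. A circle with two legs contributes the trace form, so it can be replaced by
an edge. This turns $W$ into a closed chain of $n$ bubbles. Each bubble acts as
the Casimir element on the adjoint representation, so the weight is
$\pm3\cdot4^n$. Hence a Vassiliev invariant of order $2n$ distinguishes $O_W$
from $O$. $\Box$

\medskip
Now let $n\geq4$, and put
\[c=[x_1,x_2],\qquad u=[\cdots[[c,x_3],x_4],\dots,x_{n-1}].\]
Let $\sigma_u$ be the pure braid whose first $n-1$ strands are straight and whose
last strand represents $u$. It is Brunnian, and $\ell(\sigma_u)_n=u$. Write
$F'=\langle x_1,x_2\rangle$.

\medskip
\noindent{\bf Lemma 5.2.} {\em Let $r\in\{1,2\}$ and $k=n+r+1\leq2n-2$. Let
$\varphi\in\cA$ have conjugators $g_1\in F'_{r+1}$, $g_2\in F'_{r+2}$ and $g_i=1$
for $i\geq3$. Suppose that the class of $g_1$ in $\cL_{r+1}$ is
$A=N({\rm ad}X_1)^r(X_2)$ with $N\neq0$. Then $\varphi\cdot\ell(\sigma_u)$ is not
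in the $P\Sigma_n$-orbit of $\ell(\sigma_u)$.}

\medskip
{\bf Proof.} We identify group elements with their Magnus expansions. For
$z\in F$, let $\rho(z)X_3\cdots X_{n-1}$ be the sum of the terms of $z$ that
consist of a word in $X_1,X_2$ followed by $X_3\cdots X_{n-1}$. The class of $z$
modulo $F_k$ determines $\rho(z)$ up to degree $r+3$.

Let $z$ be obtained from $u$ by replacing $c$ by some $c'\in F'$, and $x_a$ by
$h_ax_ah_a^{-1}$ with $h_a\in F'$ for $a\geq3$. Put $Y_a=h_aX_ah_a^{-1}$. Modulo
words in which some $X_a$ with $a\geq3$ is repeated, $z-1$ is the Lie bracket
\[[\cdots[c'Y_3c'^{-1}-Y_3,\,Y_4],\dots,Y_{n-1}].\]
So $\rho(z)=(c'-1)h_3$. In particular, $\rho(\varphi(u))=\varphi(c)-1$.

The last entry of a tuple in the $P\Sigma_n$-orbit of $\ell(\sigma_u)$ is
$\psi(u)$, where $\psi$ is an automorphism of $\langle x_1,\dots,x_{n-1}\rangle$
that conjugates each generator. Every monomial of $u-1$ contains
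$X_3,\dots,X_{n-1}$. So, in computing $\rho(\psi(u))$, we may replace the
conjugators by their images in $F'$. The induced automorphism of $F'$ is inner,
by Nielsen's theorem. Hence $\rho(\psi(u))=h(c-1)h'$ for some $h,h'\in F'$.

Suppose that $h(c-1)h'=\varphi(c)-1$ up to degree $r+3$. In this range the right
side is $(c-1)+[[A,X_1],X_2]$, and the last term contains $X_1^{r+1}X_2^2$ with
coefficient $-N$. Put $C=[X_1,X_2]$. In degree three we get $aC+Ca'=0$, where $a$
and $a'$ are the linear parts of $h$ and $h'$. This forces $a=a'=0$. Moving a
power of $c$ from $h$ to $h'$, we may assume that $h\in F'_3$ and
$h'\in c^mF'_3$. The degree four part of $h(c-1)h'-(c-1)$ is then $mC^2$.

For $r=1$ this is a contradiction, since $C^2$ does not contain $X_1^2X_2^2$. For
$r=2$ it gives $m=0$. The degree five part then has the form $bC+Cb'$, which does
not contain $X_1^3X_2^2$. This is again a contradiction. $\Box$

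\medskip
The next proposition shows that admissibility cannot be omitted from Theorem 1.1.

\medskip
{\bf Proposition 5.3.} {\em Let $n\geq4$ and $m\geq n+2$. There are two
$n$-component Brunnian links that are closures of string links with the same
Milnor invariants up to length $m$, but are not $C_{n+2}$-equivalent.}

\medskip
{\bf Proof.} Let $\varphi$ conjugate $x_1$ by $c$ and fix the other generators.
Choose $D$ with $\varphi_D=\varphi^{-1}$, and put $L=\cl(\sigma_u)$. By Lemmas 4.2
and 2.3(1), the $C_m$-class $\sigma(L,D)\,\sigma(O,D)^{-1}$ contains a Brunnian
string link $\sigma'$. All Milnor invariants of $\sigma(O,D)$ vanish, since its
closure is trivial. So those of $\sigma'$ and $\sigma(L,D)$ agree up to length
$m$. For $k=n+2$ we get $\ell(\sigma')=\varphi\cdot\ell(\sigma_u)$. By Lemma 5.2
and Theorem 1.3, $\cl(\sigma')$ is not $C_{n+2}$-equivalent to $L$. $\Box$

\medskip
Finally, the bound $n+2$ in Theorem 1.3(3) is optimal.

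\medskip
{\bf Proposition 5.4.} {\em For $n\geq5$ there are two $n$-component Brunnian
links that are $C_{n+3}$-equivalent but not $C_{n+3}^a$-equivalent.}

\medskip
{\bf Proof.} Put $k=n+3$. It suffices to find a d-base $D$ of the trivial
2-component link whose string link is $C_k$-trivial and whose conjugators $g_1,g_2$
are as in Lemma 5.2 with $r=2$. Indeed, adding $n-2$ split trivial components then
gives an element of $\Gamma_k$, and Lemma 5.2 and Theorem 1.3 apply.

Take four vertical strands $1,1',2,2'$, with $1,2$ oriented upwards and $1',2'$
downwards. Let $U$ be the pair of cups joining $i$ to $i'$ at the bottom, and let
$U^*$ be the corresponding pair of caps at the top. We write products from top to
bottom. We use the unframed Kontsevich integral of tangles with the
parenthesization $(11')(22')$; see \cite{O}.

{\bf Step 1}: {\em a diagram killed by $U$ and by $U^*$.} Let $Y$ be a connected
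diagram on the strands $1,2$. Put $\partial Y=Y-Y'$, where $Y'$ is obtained by
moving the lowest leg on $1$ to $1'$. Then $(\partial Y)U=0$. The element
$U^*(\partial Y)$ is the difference between placing that leg first and last on its
arc.

Let $Y_0$ be the tree $\langle X_1,[X_1,[X_1,X_2]]\rangle$, with the first $X_1$
as its lowest leg. Let $Y_1$ be a wheel with three legs, on the strands $1,1,2$.
By STU and IHX, $U^*(\partial Y_0)=aU^*Y_1$ for some integer $a$. Exchanging the
two legs of $Y_1$ on strand $1$ changes its sign, by AS at the three nodes. So
$U^*(\partial Y_1)=2U^*Y_1$. Hence $\xi=2\,\partial Y_0-a\,\partial Y_1$ satisfies
\[\xi U=0,\qquad U^*\xi=0.\]

{\bf Step 2}: {\em realization by a string link.} In degrees less than $k$, the
map $Z$ sends the string links on these four strands onto a subgroup of the
nilpotent group of exponentials of connected rational diagrams. By (S4), this
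subgroup spans every graded piece over ${\mathbb Q}$. By induction on the degree,
it therefore contains a positive power of each element. So there is a string link
$\Sigma$ with $Z(\Sigma)=\exp(N\xi)$ in degrees less than $k$, for some $N>0$.

The values $Z(U)$ and $Z(U^*)$ differ from the empty diagrams only by local
factors on the arcs, and these commute with everything. So, by Step 1, rational
Vassiliev invariants of order less than $k$ do not distinguish $\Sigma^mU$ from
$U$, or $U^*\Sigma^m$ from $U^*$, for any $m\geq0$. Regard these tangles as
2-component string links, with $U$ and $U^*$ trivial. A $C_k$-class that these
invariants do not distinguish from $\one$ has finite order \cite{Mas}, \cite{Du},
and a finitely generated nilpotent group has only finitely many such elements. So
the tangles $\Sigma^mU$ and $U^*\Sigma^m$ fall into finitely many $C_k$-classes.
Since $\Sigma$ is invertible up to $C_k$-equivalence, we may replace it by a
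positive power and assume that $\Sigma U$ and $U^*\Sigma$ are $C_k$-trivial.

{\bf Step 3}: {\em the d-base.} The link $M=U^*\Sigma U$ has a d-base $D_0$
through the caps and a mirror image d-base $D$ through the cups. The corresponding
string links are $\Sigma U$ and $U^*\Sigma$. Up to conjugation and inversion, the
loops $g_1,g_2$ that compare $D$ with $D_0$ are the longitudes of the strands
$1,2$ of $\Sigma$. By (M2) they lie in the third term of the lower central series,
and their leading terms are read from $\pm2N\eta(Y_0-Y_0')$ by setting
$X_{1'}=X_1$. The contributions of the legs that were not moved cancel. So, modulo
$F'_4$, $g_1$ has class $\pm2N[X_1,[X_1,X_2]]$ and $g_2$ is trivial.

Now make $\sigma(M,D_0)$ trivial by surgery along a forest of trees of degree at
least $k$ that misses $D_0$, $D$ and the loops $g_i$. Then $M$ becomes the trivial
link with its standard d-base $D_0$, and the string link of $D$ is still
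$C_k$-trivial. The words $g_i$ do not change modulo $F'_4$, because they are
determined by Milnor invariants of length at most four after a strand that follows
$g_i$ is added. Thus $D$ is the required d-base. $\Box$

\bigskip
\end{document}
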